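\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\avrg[1]{\langle#1\rangle}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\N{\mathbb{N}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Anticorrelation of avalanches beyond the sum rule\\ in abelian sandpile models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lallemant showed that, in a stationary abelian sandpile, the time covariances of a transport observable with bounded integrated variance have a negative sum. When memory is lost in finite time, he also expressed them through that variance. Neither result gives their sign at a prescribed lag.
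We prove correlation inequalities that do, going from the broadest setting to the most specific one.
For the Activated Random Walk (ARW) on any finite network with any driving distribution, and for the Oslo model, \emph{every tail sum} of the time covariances of any two transport observables is nonpositive. Bounded variance and finite memory are not needed.
For the boundary driven ARW, the Oslo model and the Directed Stochastic Sandpile, the outflow at the far end has nonpositive covariance \emph{at every lag} with every later transport observable. Its autocovariance is strictly negative up to the full mixing time, and its $n$-point correlators are at most $1$.
For the ARW on an acyclic network we give an exact formula of constant sign for all covariances.
An inequality conjectured by Lallemant follows for the ARW and the Oslo model. We show that it fails for general abelian sandpiles.
\end{abstract}

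\section{Introduction}

Sandpiles are the basic models of Self-Organised Criticality \cite{BTW87}. Particles are injected slowly, stored up to a threshold, and carried to a sink by avalanches. Each avalanche changes the medium in which the next ones propagate, so avalanches are correlated in time. One expects the correlations to be negative, because a large avalanche depletes the pile.

This expectation has been studied in several ways. For elastic interfaces at depinning, a field theoretic expansion predicts anticorrelated avalanches \cite{LDT19}. For the Oslo model, the total size of $\tau$ successive avalanches has a variance bounded in $\tau$ \cite{GPPC18}, and correlations vanish after a finite time \cite{Dha04}. For the Activated Random Walk (ARW) on an interval with central or uniform driving, a stationary configuration is forgotten in sublinear time \cite{JJM26}. For the Directed Stochastic Sandpile (DSS), whose stationary state is a product measure \cite{Pru04}, recursions for the avalanche correlations and their negative sign were obtained in \cite{Lal25a}.

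Our starting point is the work of Lallemant \cite{Lal25b}. Write $C(t)$ for the autocovariance at lag $t$ of a transport observable $u$, and $u(\tau)$ for its sum over $\tau$ avalanches. If the chain mixes and $\Var u(\tau)$ is bounded, Lemma 3 of \cite{Lal25b} gives the sum rule $\sum_{t\geq1}C(t)=-\frac12\Var u$. Correlations are thus ``mostly'' negative, in the sense that
\begin{equation}\label{eq:conj}
\sum_{t\geq1}C(t)\leq0 .
\end{equation}
Lemma 4 there writes $C$ as a discrete Laplacian involving the second moment of $u(\tau)$, and applies to the DSS, the Oslo model and a boundary driven ARW. It is also conjectured there that \eqref{eq:conj} holds whenever $u(\tau)$ is positively correlated with the number of dissipated particles.

These identities leave the sign of each $C(t)$ open. In the undirected models neither the second moment of $u(\tau)$ nor the stationary weights are explicit, and we know of no earlier proof of a sign at every lag. We avoid computing them. Instead we choose the order of topplings so that, when an event is recognised, some sites have not yet revealed their next threshold. We then remove instructions from these sites and apply the least action principle.

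Section~\ref{sec:def} defines the models and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:tail} proves that all tail sums $\sum_{k\geq t}C(k)$ are nonpositive, for the ARW on any network and for the Oslo model (Theorem~\ref{thm:tail}). Section~\ref{sec:lag} gives the sign at every lag, first for the outflow of one dimensional models, including $n$-point correlators (Theorem~\ref{thm:lag}), then for all observables of directed models (Theorem~\ref{thm:dag}). Section~\ref{sec:appl} applies the results, disproves the conjecture in its general form, and shows that Theorem~\ref{thm:tail} does not hold term by term in our whole class of models.

\section{Definitions}\label{sec:def}

We describe the dynamics by stacks of instructions, as in \cite{Dha04,RS12}. Let $V$ be a finite set, $\N=\{0,1,\dots\}$, and $\delta_x$ the unit vector at $x\in V$. Site $x$ carries instructions $(\theta_{x,k},\xi_{x,k})_{k\geq0}$. The \emph{threshold} $\theta_{x,k}\in\N$ is bounded, and $b_x$ denotes its largest possible value. The \emph{displacement} $\xi_{x,k}\in\mathbb{Z}^V$ is nonnegative outside $x$. All these variables are independent, with laws that depend only on $x$. Their collection is denoted by $\omega$.

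Given initial heights $z\in\N^V$ and toppling numbers $m\in\N^V$ (an \emph{odometer}), the current heights are
\[
z^m=z+\sum_{x\in V}\sum_{k<m_x}\xi_{x,k}.
\]
Site $x$ is unstable if $z^m(x)>\theta_{x,m_x}$. A toppling of $x$ raises $m_x$ by one, and is \emph{legal} if $x$ was unstable. The odometer $m$ is \emph{stabilising} for $z$ if it leaves no unstable site. Avalanche $t$ consists in adding a particle at a site $X_t$ and toppling legally until all sites are stable. The heights and current thresholds after each avalanche form a finite Markov chain, with transition operator $W$.

\begin{definition}[Walk models]\label{def:walk}
Let $P$ be a transition kernel from $V$ to $V\cup\{\partial\}$, where $\partial$ is a sink and $\delta_\partial=0$. The displacement at $x$ is $\delta_y-\delta_x$ with probability $P(x,y)$. The $X_t$ are i.i.d.\ and independent of $\omega$. We assume that every site can be reached from an injection site, and the sink from every site.
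\end{definition}

The ARW is the case $\theta_{x,k}\in\{0,1\}$, where $p_x=\Prob(\theta_{x,k}=1)=1-q_x\in(0,1)$ is the probability that a lone particle falls asleep before it jumps. Any dimension, drift and boundary condition are allowed.

\begin{definition}[Oslo models]\label{def:oslo}
Here $V=\{1,\dots,L\}$, $X_t=1$ and $\theta_{x,k}\geq1$. The displacement at $x$ is $\delta_{x-1}+\delta_{x+1}-2\delta_x$, with $\delta_0=0$ and $\delta_{L+1}=\delta_L$.
\end{definition}

\begin{definition}[Standard models]\label{def:standard}
Take $V=\{1,\dots,L\}$, $X_t=1$ and $p=1-q\in(0,1)$.
\begin{itemize}
\item The DSS is the ARW with $p_x=p$ and jumps $x\to x+1$, where $L+1$ is the sink.
\item The standard ARW has $p_x=p$ and jumps $x\to x\pm1$ with probability $1/2$ each, where $0$ is identified with $1$ and $L+1$ is the sink.
\item The standard Oslo model has thresholds $2$ and $1$ with probabilities $p$ and $q$.
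\end{itemize}
\end{definition}

In a standard model a threshold matters only when the height equals $b_x$. Reading it at that moment gives the rules of Definitions 1--3 in \cite{Lal25b}.

A \emph{transport observable} $u$ is specified by weights $c_u(x,\xi)\geq0$, written $c_u(x,y)$ for a jump $x\to y$. The weight of an odometer is
\[
J^u(m)=\sum_{x\in V}\sum_{k<m_x}c_u(x,\xi_{x,k}).
\]
We write $u_t$ for the total weight of the topplings of avalanche $t$, and $u(\tau)=u_1+\dots+u_\tau$. Examples are the avalanche size $s$, the number of topplings at a given site, the number of jumps along a given edge, and the number $O$ of dissipated particles.

In a standard model, the \emph{outflow} $D$ counts what leaves at the end opposite to the injection. For the DSS and the ARW, $D=O$, and we set $M=\sum_xz(x)$. In the Oslo model the heights $z(x)$ are the slopes of a rice pile containing $M=\sum_x x\,z(x)$ grains. There $D$ is the number of topplings of site $L$, that is, of grains falling off the pile, whereas $O$ is the number of topplings of site $1$. In all three cases $D_t=1+M_{t-1}-M_t$.

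Stationary averages are denoted by $\avrg{\cdot}$, and for $t\geq1$ we set
\[
C_{vu}(t)=\Cov(v_n,u_{n+t})=\avrg{uW^{t-1}v}-\avrg{u}\avrg{v},
\]
the last expression being in the notation of \cite{Lal25b}.

\section{Preliminary results}\label{sec:prelim}

In this section the model is a walk model or an Oslo model. The first lemma is standard \cite{RS12,BL16}.

\begin{lemma}[Least action]\label{lem:lap}
All maximal legal sequences for $z$ have the same odometer $U(z)=U(z;\omega)$, which is the least stabilising odometer. It is nondecreasing in $z$ and has finite moments of all orders.
\end{lemma}
\begin{proof}
Let $m$ be stabilising. If $r\leq m$ and $r_x=m_x$, then $z^r(x)\leq z^m(x)\leq\theta_{x,r_x}$, so $x$ cannot topple legally. Hence no legal sequence exceeds $m$. A stabilising odometer is obtained by emptying the system. In a walk model, route each particle to the sink, which takes a time with exponential tails. In an Oslo model, take $m_x=\sum_y\min(x,y)z(y)$. Maximal legal sequences are therefore finite and stabilising, and each bounds the others. Finally, a sequence that is legal for $z$ is legal for any $z'\geq z$.
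\end{proof}

In particular, particles may be added before or after legal topplings without changing the final result.

We often read $\omega$ one variable at a time, choosing the next variable, and when to stop, from what has been read. Given the record of such an exploration, the unread variables are independent and keep their original laws. We call a site $x$ \emph{fresh} if nothing has been read in its stack from the current index $m_x$ onwards.

The \emph{sweep} from $x$ is the following sequence of topplings, legal or not. In a walk model, follow one particle from $x$ to the sink. In an Oslo model, where only $x=1$ is considered, topple $1,\dots,L$ once each. A sweep changes the heights by $-\delta_x$. The stacks that remain after it have the law of $\omega$ and are independent of the sweep. Let $g_u(x)$ be its mean weight. In a walk model,
\begin{equation}\label{eq:g}
g_u(x)=\sum_{y\in V\cup\{\partial\}}P(x,y)\big(c_u(x,y)+g_u(y)\big),\qquad g_u(\partial)=0 .
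\end{equation}
For the number of sleeping particles of the ARW, a monotonicity of the following kind appears in \cite[Section 3.4]{For25}.

\begin{lemma}[Response of a fresh configuration]\label{lem:fresh}
Let $j_u(z)=\E J^u(U(z))$. For every $z\in\N^V$ and every injection site $x$,
\[
j_u(z+\delta_x)-j_u(z)\leq g_u(x).
\]
\end{lemma}
\begin{proof}
Let $\sigma$ be the odometer of the sweep from $x$, and $\omega'$ the remaining stacks. Then $\sigma+U(z;\omega')$ is stabilising for $z+\delta_x$, so
\begin{equation}\label{eq:sweep}
U(z+\delta_x;\omega)\leq\sigma+U(z;\omega').
\end{equation}
Take weights and expectations.
\end{proof}

If $z\geq b$, each toppling of the sweep occurs at a site $y$ of height larger than $b_y$. The sweep is then legal and \eqref{eq:sweep} is an equality. This is the exact sampling argument of Dhar \cite{Dha04} and of Levine and Liang \cite{LL21}, which gives part (i) below. From now on we set
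\[
J^u_t=J^u\big(U(b+\delta_{X_1}+\dots+\delta_{X_t})\big),\qquad u_t=J^u_t-J^u_{t-1}.
\]
Thus $J_0^u$ is the weight spent in stabilising $b$.

\begin{proposition}[Stationary state and tail sums]\label{prop:stat}
Let $\psi$ be the law of the state obtained by stabilising $b$.
\begin{itemize}
\item[(i)] The law $\psi$ is stationary, and the chain converges to it from every stable state.
\item[(ii)] We have $\avrg{u}=\E g_u(X_1)$ and, for every $t\geq1$,
\begin{equation}\label{eq:K}
\sum_{k\geq t}C_{vu}(k)=K_{vu}(t):=\Cov(J_0^v,u_t).
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
(i) The legal sweep takes $b+\delta_x$ to $b$ with all sites fresh, so $\psi$ is stationary. Now start from any stable state, add $t$ particles one by one, and at first topple a site $y$ only when its height exceeds $b_y$. This is legal whatever the thresholds. We claim that, with probability tending to $1$, every site topples and the resulting heights are $b$. On that event all sites are fresh, so completing the stabilisation gives the law $\psi$.

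In a walk model, each particle follows an independent walk and is stopped at the first site $y$ holding fewer than $b_y$ particles. At most $\sum_y b_y$ particles are stopped, and each site lies on infinitely many of the full walks. So each site $y$ eventually topples, and it keeps height $b_y$ afterwards.

In an Oslo model, let $k$ be the first site with $z(k)<b_k$. A new particle topples $1,\dots,k-1$ once each, raises $z(k)$ by one and, if $k>1$, lowers $z(k-1)$ by one. Thus $\sum_x x\,z(x)$ increases by one at each injection until $z=b$. The next particle topples every site.

(ii) Let $S^u$ be the weight of the sweep of the first particle. Equality in \eqref{eq:sweep} gives $J^u_{t+1}=S^u+\tilde J^u_t$ for all $t\geq0$ and all $u$. Here $\tilde J$ is built from the remaining stacks and from $X_2,X_3,\dots$, so it is a copy of $J$ independent of the sweep. Hence $\avrg u=\E S^u$ and $\Cov(J_1^v,u_{t+1})=K_{vu}(t)$. It follows that
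\[
C_{vu}(t)=\Cov(J^v_1-J^v_0,u_{t+1})=K_{vu}(t)-K_{vu}(t+1).
\]
By (i) and the finiteness of the state space, the mean of $u_t$ given the history up to time $0$ tends uniformly to $\avrg u$. Therefore $K_{vu}(t)\to0$, which proves \eqref{eq:K}.
\end{proof}

\begin{lemma}[Deleting unread instructions]\label{lem:del}
Let $A$ be the event that an exploration stops with success, and assume $\Prob(A)>0$. Suppose that on $A$ it stops at an odometer $m$ at which all sites of a fixed set $I$ are fresh. Form $\omega'$ by deleting instruction $m_y$ from each stack $y\in I$ and renumbering the later ones. Then the exploration of $\omega'$ has the same record as that of $\omega$. Given $A$, the array $\omega'$ has law $\Prob(\cdot\mid A)$ and is independent of the deleted instructions, which have their original laws.
\end{lemma}
\begin{proof}
No variable that was read is changed. Given any successful record, the instructions of index at least $m_y$ at the sites $y\in I$ form independent i.i.d.\ sequences, independent of all other variables. Removing their first terms preserves their law, and the terms removed are independent of what remains.
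\end{proof}

We call \emph{chain} an Oslo model, or a walk model on $\{1,\dots,L\}$ with $X_t=1$ and $P(x,y)=0$ for all sites $y>x+1$. The three standard models are chains. In the \emph{rightmost-first} order we read the current thresholds of $L,L-1,\dots$ until we find an unstable site, topple it, and start again from $L$. If no site is unstable, we add the next particle. The leftmost-first order is defined symmetrically.

\begin{lemma}[Fresh sites in a chain]\label{lem:order}
Run a chain from $b$ in the rightmost-first order. Just after any toppling of $x$, the sites $1,\dots,x$ are fresh. If $b$ is stabilised in an Oslo model in the leftmost-first order, then just after any toppling of $x$, the sites $x,\dots,L$ are fresh.
\end{lemma}
\begin{proof}
Site $x$ has just moved to a new instruction, so it is fresh. Suppose that the current threshold of some $y<x$ was read earlier. Since $y$ has not toppled since then, all sites $y,\dots,L$ were stable at that time. Sites to the right of $y$ receive particles only from sites in $\{y,\dots,L\}$. None of them can therefore have become unstable, which contradicts the toppling of $x$. The second statement is the mirror image, as no particle is injected while $b$ is stabilised.
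\end{proof}

\section{Sign of the tail sums of time correlations}\label{sec:tail}

\begin{theorem}[All tail sums are nonpositive]\label{thm:tail}
Take any walk model or any Oslo model in its stationary state. For all transport observables $v,u$ and every $t\geq1$,
\begin{equation}\label{eq:tail}
\sum_{k\geq t}C_{vu}(k)\leq0 .
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:K} we must show that $\E[J_0^vu_t]\leq\avrg u\,\E J_0^v$. We write $J_0^v$ as a nonnegative mixture of indicators of events $A$, and prove for each of them that
\begin{equation}\label{eq:A}
\E[\one_Au_t]\leq\avrg u\,\Prob(A).
\end{equation}
We may assume $\Prob(A)>0$.

\medskip\noindent\emph{Walk models.}
Since $J_0^v=\int_0^\infty\one\{J_0^v>a\}\,da$, take $A=\{J_0^v>a\}$ with $a\geq0$. For $\rho\in\N^V$ define
\[
F(\rho)=\E\big[J^u(U(b+\rho))\mid A\big].
\]
Fix a site $x$, and stabilise $b$ giving $x$ the lowest priority: its threshold is read only when all other sites are stable. Stop with success right after the toppling that takes the accumulated $v$-weight above $a$. By Lemma~\ref{lem:lap}, success is the event $A$. Whenever the threshold of $x$ is read, either $x$ topples at once or the stabilisation ends without success. So on $A$ the site $x$ is fresh at the stopping odometer $m$.

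Apply Lemma~\ref{lem:del} with $I=\{x\}$, and let $Y$ be the destination of the deleted instruction. Put $r=U(b+\rho+\delta_Y;\omega')$. The exploration is also a legal sequence in $\omega'$, so $r\geq U(b;\omega')\geq m$. The odometer $r+\delta_x$ in $\omega$ therefore uses the same instructions as $r$ in $\omega'$, together with the deleted jump $x\to Y$, and it has the same current thresholds. Hence it is stabilising for $b+\rho+\delta_x$ in $\omega$. By least action,
\[
J^u\big(U(b+\rho+\delta_x)\big)(\omega)\leq c_u(x,Y)+J^u\big(U(b+\rho+\delta_Y)\big)(\omega').
\]
Taking expectations given $A$, we obtain
\begin{equation}\label{eq:subharm}
F(\rho+\delta_x)\leq\sum_{y\in V\cup\{\partial\}}P(x,y)\big(c_u(x,y)+F(\rho+\delta_y)\big).
\end{equation}
The order of topplings depended on $x$, but $A$ and $F$ do not. So \eqref{eq:subharm} holds at all sites simultaneously. By \eqref{eq:g}, the function $h(x)=F(\rho+\delta_x)-F(\rho)-g_u(x)$ vanishes at $\partial$ and satisfies $h\leq Ph$ on $V$. Iterating gives $h\leq0$, because the walk is absorbed almost surely. Now take $\rho=\delta_{X_1}+\dots+\delta_{X_{t-1}}$ and $x=X_t$, and average over the driving. This gives \eqref{eq:A}.

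\medskip\noindent\emph{Oslo models.}
Here the weight of a toppling depends only on its site, so it suffices to take $A=\{U(b)_x\geq n\}$ with $x\in V$ and $n\geq1$. We delete one instruction from every stack, in two steps.

First stabilise $b$ in the rightmost-first order, stop just after the $n$-th toppling of $x$, and call the odometer $m$. Delete instruction $m_y$ from each stack $y\leq x$. Then start again from $b$ with the new stacks, use the leftmost-first order, stop just after the $n$-th toppling of $x$, and call the odometer $m'$. Delete instruction $m'_y$ from each stack $y>x$. By Lemmas~\ref{lem:del} and~\ref{lem:order}, each step preserves $\Prob(\cdot\mid A)$. Let $\omega'$ be the final array and $U'=U(b;\omega')$.

We claim that at every site $U'$ is at least the deleted index. The second exploration is legal in $\omega'$, so $U'\geq m'$. This covers the sites $y>x$, and also $x$, since $m_x=m'_x=n$. Suppose the claim fails at a site to the left of $x$. In the first exploration, consider the first toppling that takes the odometer of some $y<x$ above $U'_y$, and let $r$ be the odometer just before it. Then $r_y=U'_y<m_y$, and $r\leq U'$ on $\{1,\dots,x\}$ because $r_x\leq n$. The neighbours of $y$ lie in this interval, and the two arrays agree in stack $y$ below index $m_y$. Hence
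\[
b^r(y)\leq b^{U'}(y)\leq\theta_{y,U'_y}(\omega')=\theta_{y,r_y}(\omega).
\]
The toppling was therefore illegal, a contradiction which proves the claim.

Now let $\ell=U(b+(t-1)\delta_1;\omega')\geq U'$. By the claim, $\theta_{y,\ell_y+1}(\omega)=\theta_{y,\ell_y}(\omega')$ for all $y$. Toppling every site once changes the heights by $-\delta_1$ and has weight $\avrg u$. So $\ell+(1,\dots,1)$ is stabilising for $b+t\delta_1$ in $\omega$, and on $A$
\[
J^u_t(\omega)\leq\avrg u+J^u_{t-1}(\omega').
\]
Taking expectations given $A$ yields \eqref{eq:A}.
\end{proof}

The case $t=1$, $v=u$ is \eqref{eq:conj}. The theorem covers, for example, the avalanche size of the ARW in a box of $\mathbb{Z}^d$ with uniform driving and dissipation on the whole boundary.

\section{Anticorrelation at every lag}\label{sec:lag}

The previous proof had only some of the sites fresh at any one time. When the last site of a chain topples, all sites are fresh together, and the conclusion is stronger.

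\begin{theorem}[Every lag and every order]\label{thm:lag}
Take any chain in its stationary state. Let $v$ be a transport observable whose weights vanish outside site $L$, and let $u$ be any transport observable. Let $n,t\geq1$, and let $G\geq0$ be any function of the transport observables of avalanches $1,\dots,n-1$. Then
\begin{equation}\label{eq:lag}
\E[G\,v_n\,u_{n+t}]\leq\avrg u\,\E[G\,v_n].
\end{equation}
In particular $C_{vu}(t)\leq0$ for every $t\geq1$, and for all $1\leq t_1<\dots<t_{k+1}$,
\begin{equation}\label{eq:npoint}
\E[v_{t_1}\cdots v_{t_k}u_{t_{k+1}}]\leq\avrg v^k\avrg u .
\end{equation}
\end{theorem}
\begin{proof}
Run the whole process in the rightmost-first order. Let $A_i$ be the event that site $L$ topples at least $i$ times in avalanche $n$, and let $w_i\geq0$ be the $v$-weight of the $i$-th of these topplings. Then $v_n=\sum_{i\geq1}w_i\one_{A_i}$.

On $A_i$, stop just after this toppling and let $Z_i$ be the current heights. The variables $G$, $w_i$ and $Z_i$ are determined by the record. By Lemma~\ref{lem:order} all sites are fresh, so the remaining stacks form a copy of $\omega$ independent of the record. By Lemma~\ref{lem:lap}, for every $r\geq0$ the $u$-weight accumulated from this moment to the end of avalanche $n+r$ is $J^u(U(Z_i+r\delta_1))$, computed with the remaining stacks. The mean of $u_{n+t}$ given the record is therefore
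\[
j_u(Z_i+t\delta_1)-j_u(Z_i+(t-1)\delta_1).
\]
By Lemma~\ref{lem:fresh} this is at most $g_u(1)=\avrg u$. Multiply by $Gw_i\one_{A_i}$, take expectations and sum over $i$ to get \eqref{eq:lag}. The choice $G=1$ gives $C_{vu}(t)\leq0$, and \eqref{eq:npoint} follows by induction on $k$.
\end{proof}

The proof also gives an identity. With $\nu(z)=\sum_i\E[w_i\one_{A_i}\one\{Z_i=z\}]$ for $n=1$,
\begin{equation}\label{eq:rep}
C_{vu}(t)=-\sum_z\nu(z)\Big[\avrg u-j_u(z+t\delta_1)+j_u(z+(t-1)\delta_1)\Big],
\end{equation}
and every bracket is nonnegative. No finite mixing time is used. For instance, the theorem applies to the current leaving the right end of an ARW driven at site $1$ with two dissipative boundaries.

For directed models we can remove the restrictions on $v$ and on the dimension. Say that an avalanche \emph{reaches} $x$ if $x$ receives a particle during it, by a jump or by injection.

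\begin{theorem}[Exact covariances on acyclic networks]\label{thm:dag}
Take a stationary ARW whose sites can be ordered so that every jump goes to a later site or to the sink. Let $\pi_x(t)$ be the probability that avalanches $n$ and $n+t$ both reach $x$ and that no avalanche between them does. For all transport observables $v,u$ and all $t\geq1$,
\begin{equation}\label{eq:dag}
C_{vu}(t)=-\sum_{x\in V}p_xq_x\,g_v(x)\,g_u(x)\,\pi_x(t)\leq0 .
\end{equation}
\end{theorem}
\begin{proof}
Let $I_x(t)$ be the number of particles received by $x$ up to the end of avalanche $t$, including those received while $b$ is stabilised. It is measurable with respect to the $\sigma$-field $\mathcal G_x$ generated by the driving and the stacks of the sites before $x$. Site $x$ starts with one particle and must topple while it holds at least two. Hence it topples $I_x(t)+1-\theta_{x,I_x(t)}$ times in total, and its height at time $t$ is
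\begin{equation}\label{eq:height}
z_t(x)=\theta_{x,I_x(t)} .
\end{equation}
Given $\mathcal G_x$, this is a Bernoulli variable of mean $p_x$.

Condition on $\mathcal G_x$ and on all thresholds at $x$. On average, each later site $y$ topples $q_y$ more times than the number of particles it receives. Also, the destinations in any stack are independent of the number of topplings of that site. By linearity and \eqref{eq:g}, each toppling of $x$ contributes $g_v(x)$ to the conditional mean of $J_0^v$. This mean thus equals $-g_v(x)\theta_{x,I_x(0)}$ plus a $\mathcal G_x$-measurable term. With \eqref{eq:height} we get
\begin{equation}\label{eq:cov}
\Cov(J_0^v,z_t(x))=-p_xq_x\,g_v(x)\,a_x(t),\qquad a_x(t):=\Prob\big(I_x(t)=I_x(0)\big).
\end{equation}

By \eqref{eq:g}, the accumulated $u$-weight plus $\sum_xg_u(x)z(x)$ is a martingale along the topplings of an avalanche, whose number is bounded. So $u_t-\avrg u-\sum_xg_u(x)(z_{t-1}(x)-z_t(x))$ has mean zero given the history up to time $t-1$. Together with \eqref{eq:cov}, this gives
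\[
K_{vu}(t)=-\sum_xp_xq_x\,g_v(x)\,g_u(x)\,\big(a_x(t-1)-a_x(t)\big).
\]
Now $a_x(t)$ is the probability that $t$ consecutive avalanches all miss $x$. By stationarity and inclusion--exclusion, $\pi_x(t)=a_x(t-1)-2a_x(t)+a_x(t+1)$. Since $C_{vu}(t)=K_{vu}(t)-K_{vu}(t+1)$, formula \eqref{eq:dag} follows.
\end{proof}

\section{Applications}\label{sec:appl}

We begin with the variance of integrated transport, the central quantity of \cite{GPPC18,Lal25b}.

\begin{proposition}[Shape of the integrated variance]\label{prop:var}
In any walk model or Oslo model, $\sigma_u^2=\lim_{\tau\to\infty}\Var u(\tau)/\tau$ exists and is at most $\Var u$, and $\Var u(\tau)-\sigma_u^2\tau$ is nondecreasing in $\tau$. The autocovariance of the number $N_t$ of particles is nonnegative and nonincreasing in the lag. In the standard models, $\Var D(\tau)$ is moreover concave and $\Cov(M_0,M_\tau)$ is convex.
\end{proposition}
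\begin{proof}
By stationarity, for $\tau\geq0$,
\[
\Var u(\tau+1)-\Var u(\tau)=\Var u+2\sum_{k=1}^{\tau}C_{uu}(k)=\Var u+2K_{uu}(1)-2K_{uu}(\tau+1).
\]
Thus $\sigma_u^2=\Var u+2K_{uu}(1)$, and the first statements follow from $K_{uu}\leq0$. Since $O(\tau)=\tau+N_0-N_\tau$, we have $\Cov(N_0,N_\tau)=\Var N_0-\frac12\Var O(\tau)$. This is nonincreasing, and it tends to $0$ by Proposition~\ref{prop:stat}. The same identity relates $M$ and $D$, and the second difference of $\Var D(\tau)$ is $2C_{DD}(\tau)\leq0$ by Theorem~\ref{thm:lag}.
\end{proof}

For the DSS, \cite{Lal25b} expresses $C_{ss}$ through the second moment of the area under an absorbed random walk. Theorem~\ref{thm:dag} evaluates it, using the random walk of \cite{Pru04}.

\begin{proposition}[Closed form for the DSS]\label{prop:dss}
Let $Q_n(k)$ be the coefficient of $w^k$ in $(q+pw)^n(q+p/w)^n$. In the DSS, for $t\geq1$,
\begin{equation}\label{eq:dss}
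C_{ss}(t)=-pq\sum_{n=0}^{L-1}(L-n)^2\big[Q_n(t-1)-Q_n(t+1)\big].
\end{equation}
For general $v,u$, replace $(L-n)^2$ by $g_v(n+1)g_u(n+1)$.
\end{proposition}
\begin{proof}
We have $g_s(x)=L+1-x$. The gap $\Gamma_x=I_x(t)-I_x(0)$ satisfies $\Gamma_1=t$ and $\Gamma_{x+1}=\Gamma_x+\theta_{x,I_x(0)}-\theta_{x,I_x(t)}$. It is a lazy symmetric walk absorbed at $0$, whose free $n$-step displacement has law $Q_n$. The reflection principle gives $a_{n+1}(t)=\sum_{k\geq t}Q_n(k)+\sum_{k>t}Q_n(k)$. Hence $\pi_{n+1}(t)=Q_n(t-1)-Q_n(t+1)$.
\end{proof}

We can also determine exactly at which lags the anticorrelation of the outflow is strict.

\begin{proposition}[Strict anticorrelation up to the full mixing time]\label{prop:strict}
Let $\tau^*=L$ for the DSS and the standard ARW, and $\tau^*=L(L+1)/2$ for the standard Oslo model. Then
\[
C_{Ds}(t)\leq C_{DD}(t)<0\quad\text{for }1\leq t\leq\tau^*,\qquad C_{Ds}(t)=C_{DD}(t)=0\quad\text{for }t>\tau^* .
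\]
Moreover $\E[D_{t_1}\cdots D_{t_n}]\leq1$ for any $n$ and any distinct times.
\end{proposition}
\begin{proof}
Every sweep has outflow $1$, so $\avrg D=1$ and the last statement is \eqref{eq:npoint}. For the DSS, the vanishing follows from Proposition~\ref{prop:dss}. For the other two models it follows from the known fact that $\tau^*$ avalanches take any recurrent height configuration exactly to the stationary law; see \cite[Eq.~(25)]{Dha04} and \cite[Proposition 5]{Lal25b}. Since $s-D$ is a transport observable, Theorem~\ref{thm:lag} gives $C_{Ds}\leq C_{DD}$.

It remains to find a positive term in \eqref{eq:rep} for $v=u=D$ and $t\leq\tau^*$. Take $z_*=0$ for the DSS and the ARW, and $z_*=(1,\dots,1)$ for the Oslo model. Each event below prescribes finitely many instructions and has positive probability.

First we show that $\nu(z_*)>0$. For the DSS and the ARW, suppose that all thresholds met are $0$ and all jumps go right. Then $b$ stabilises to $0$, and avalanche $1$ ends with an exit that leaves the system empty. For the Oslo model, the odometer $m_x=\sum_y\min(x,y)$ takes $b$ to $z_*$ and is stabilising. By least action, the stabilisation of $b$ keeps at least $M(z_*)$ grains. If all thresholds met are $1$, the final heights are at most $1$, so they equal $z_*$. Avalanche $1$ is then the sweep, whose last toppling is at $L$ and leaves $z_*$.

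Next suppose that all thresholds met are maximal and, in the ARW, that all jumps go right. Then $z_*+t\delta_1$ stabilises with no outflow for $t\leq\tau^*$. Indeed, in the DSS and the ARW the particles settle on $1,\dots,t$. In the Oslo model, the proof of Proposition~\ref{prop:stat}(i) shows that every added grain stays until the heights equal $b$, and $M(b)-M(z_*)=\tau^*$. On this event, in \eqref{eq:sweep} with $z=z_*+(t-1)\delta_1$, the left side has $D$-weight $0$ and the right side has $D$-weight at least $1$. The inequality of Lemma~\ref{lem:fresh} is therefore strict, and the bracket at $z_*$ in \eqref{eq:rep} is positive.
\end{proof}

We end with two examples that mark the limits of these results. The first shows that some restriction on the model is needed even for \eqref{eq:conj}.

\begin{proposition}[The general conjecture fails]\label{prop:counter1}
There is an abelian sandpile for which $\Cov(s(\tau),O(\tau))>0$ for all $\tau\geq1$, and yet $\sum_{t\geq1}C_{ss}(t)>0$.
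\end{proposition}
\begin{proof}
Take one site with constant threshold $2$. A toppling dissipates one particle with probability $1-\varepsilon$ and three with probability $\varepsilon$, where $0<\varepsilon<1/4$. The toppling times form a stationary aperiodic renewal process with gaps $1$ and $3$. The gaps have mean $\kappa=1+2\varepsilon$ and variance $4\varepsilon(1-\varepsilon)$. So $\Var s=2\varepsilon/\kappa^2$, and the renewal variance formula gives $\sigma_s^2=4\varepsilon(1-\varepsilon)/\kappa^3$. Therefore
\[
\sum_{t\geq1}C_{ss}(t)=\frac{\sigma_s^2-\Var s}{2}=\frac{\varepsilon(1-4\varepsilon)}{\kappa^3}>0 .
\]
Let $R_t=2-z_t$ be the number of empty avalanches after time $t$ and before the next toppling, so that $O(\tau)=\tau+R_\tau-R_0$. Let $B$ be the number of empty avalanches at times $\leq0$ since the last toppling. A stationary renewal process is invariant under time reversal, so $(s(\tau),R_\tau)$ has the law of $(s(\tau),B)$. The pair $(B,R_0)$ takes each of the values $(2,0)$, $(1,1)$, $(0,2)$ with probability $\varepsilon/\kappa$, and equals $(0,0)$ otherwise. Hence
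\[
\Cov(s(\tau),O(\tau))=\E[s(\tau)(B-R_0)]=\frac{2\varepsilon}{\kappa}\big(\E[s(\tau)\mid R_0=0]-\E[s(\tau)\mid R_0=2]\big).
\]
The last difference is $r_{\tau-1}+r_{\tau-2}$, where $r_{-1}=0$ and, for $n\geq0$, $r_n\geq(1-\varepsilon)^n$ is the probability of a renewal $n$ steps after a given one. It is positive.
\end{proof}

The second example shows that tail sums cannot be replaced by single terms in Theorem~\ref{thm:tail}, and that the hypothesis on $v$ cannot be dropped from Theorem~\ref{thm:lag}.

\begin{proposition}[A positive covariance at a single lag]\label{prop:counter2}
Take the Oslo model with $L=2$ and constant threshold $1$ at site $1$. Let the threshold at site $2$ be $4$ with probability $\varepsilon$ and $1$ otherwise. As $\varepsilon\to0$,
\[
C_{OO}(2)=2\varepsilon+o(\varepsilon),\qquad C_{ss}(2)=\varepsilon+o(\varepsilon).
\]
\end{proposition}
\begin{proof}
We have $\avrg O=1$ and $\avrg s=2$. The first three avalanches are bounded and depend on a bounded number of thresholds, so the event that two of these equal $4$ contributes $o(\varepsilon)$. If none equals $4$, each avalanche is a sweep and the centred observables vanish. If only $\theta_{2,k}$ equals $4$, the avalanches $k-5,\dots,k+1$ lead successively to the heights
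\[
(0,2),\ (1,2),\ (0,3),\ (1,3),\ (0,4),\ (1,4),\ (1,1),
\]
and all other avalanches are sweeps. When $k\leq5$, the stabilisation of $b=(1,4)$ enters this list at the term corresponding to time $0$. The last avalanche of the list topples site $1$ four times and site $2$ seven times. Along the list,
\[
O-1=(0,-1,0,-1,0,-1,3),\qquad s-2=(-1,-2,-1,-2,-1,-2,9).
\]
Summing over $k$, the coefficient of $\varepsilon$ is the sum of the products of entries at distance two. It equals $2$ for $O$, and $1+4+1+4-9=1$ for $s$.
\end{proof}

\section{Conclusion}

The sum rule of \cite{Lal25b} gives one inequality on time correlations, under a bounded variance hypothesis. For the ARW on any network and for the Oslo model, we have replaced it by an inequality for every tail and every pair of transport observables, without that hypothesis. For the three one dimensional models of \cite{Lal25b}, the sign of the outflow autocovariance is now known at every lag and for every system size, and all its multi-point correlators at distinct times are bounded by their independent values. For the ARW on acyclic networks, all covariances are given by \eqref{eq:dag}.

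Some questions remain open. We have not proved that the avalanche size is anticorrelated at every lag in the standard Oslo model or the standard ARW. Proposition~\ref{prop:counter2} shows that a proof for the Oslo model would have to use the particular law of its thresholds. We also do not know whether the dissipation of the ARW is anticorrelated at every lag on an arbitrary network. Finally, the Manna model of \cite{Lal25b} belongs to neither of our two families.

\end{document}
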